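\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}

\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msp}{\mathsf{p}}
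\newcommand{\msq}{\mathsf{q}}
\newcommand{\prt}{\partial}

\title[Tian's conjecture for hypersurfaces]{The sharp range of Tian's conjecture on \\ alpha invariants of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J70, 14B05}

\begin{document}

\begin{abstract}
Tian's conjecture predicts that the alpha invariant of a smooth hypersurface is computed by a hyperplane section.
We prove that, for large $n$, it holds for all smooth hypersurfaces of dimension $n$ and degree $d$ if and only if $d \le 2n-1$.
Our counterexamples exist for all $n \ge 3$ and $d \ge 2n$. They also include quintic surfaces, which settles the case left open by Ahmadinezhad, Cheltsov and Schicho.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are defined over $\mbC$.

\subsection{Alpha invariants and a conjecture}

Tian \cite{Tia87} introduced the alpha invariant in order to construct K\"ahler--Einstein metrics.
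For a smooth projective variety $X$ with a very ample divisor $H$, it has the following algebraic description:
\[
\alpha_k (X) = \inf \left\{\, \lct \left(X; \tfrac{1}{k} D\right) \;\middle|\; D \in |kH| \,\right\}, \qquad
\alpha (X) = \inf_{k \ge 1} \alpha_k (X).
\]
Clearly $\alpha (X) \le \alpha_k (X) \le \alpha_1 (X) \le 1$.
The number $\alpha_1 (X)$ involves only hyperplane sections, while $\alpha (X)$ involves divisors of every degree and is much harder to determine.
The following is a special case of \cite[Conjecture 5.4]{Tia12}, in the form given in \cite[Conjecture 1.1]{ACS18}.

\begin{Conj}[Tian] \label{conj}
If the embedding defined by $|H|$ is projectively normal, then $\alpha (X) = \alpha_1 (X)$.
\end{Conj}

The basic examples are smooth hypersurfaces $X \subset \mbP^{n+1}$ of degree $d$, with $H$ the hyperplane class.
Conjecture \ref{conj} is known to fail for some of them, and we ask for which pairs $(n, d)$ it is true.

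\subsection{Known cases}

\subsubsection{Surfaces}

Cheltsov \cite{Che08} proved the conjecture for cubic surfaces.
Ahmadinezhad, Cheltsov and Schicho obtained the following.

\begin{Thm}[{\cite{ACS18}}] \label{thm:ACS}
Conjecture \ref{conj} holds for smooth surfaces in $\mbP^3$ of degree $d \le 4$.
It fails for some surfaces of degrees $6$ and $7$, and for general surfaces of degree $d \ge 8$.
\end{Thm}

They proposed a candidate counterexample of degree $5$, but the computations needed to verify it were out of reach.

\subsubsection{Higher dimensions}

The general lower bound is due to Cheltsov--Park and to de Fernex--Ein--Musta\c{t}\u{a}.

\begin{Thm}[{\cite{CP02}, \cite{dFEM03}; see \cite[Corollary 1.7]{Zhu20}}] \label{thm:CP}
Let $X \subset \mbP^{n+1}$ be a smooth hypersurface of degree $d$, where $n \ge 3$.
Then $\alpha (X) \ge \min \{1, n/d\}$.
For $d \ge n+1$, equality holds if and only if some hyperplane section has a point of multiplicity $d$.
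\end{Thm}

Thus the conjecture holds for $d \le n$, and in the extremal case of Theorem \ref{thm:CP}.
It also holds for general hypersurfaces of degree $n+1$ with $n \ge 5$, which have $\alpha (X) = 1$ by Pukhlikov \cite{Puk05}.
These results do not decide the conjecture in any degree $d \ge n+2$, that is, for Calabi--Yau hypersurfaces and hypersurfaces of general type.

\subsection{Main results}

In large dimension the answer is as follows.

\begin{Thm}[Main Theorem] \label{mainthm}
Let $n \ge 10^{20}$.
The equality $\alpha (X) = \alpha_1 (X)$ holds for every smooth hypersurface $X \subset \mbP^{n+1}$ of degree $d$ if and only if $d \le 2n-1$.
\end{Thm}

We have not tried to optimize the bound on $n$.
The two directions come from the next two theorems.
By the \emph{degree} of a divisor $D \in |kH|$ we mean $k$.

\begin{Thm} \label{thm:pos}
Let $X \subset \mbP^{n+1}$ be a smooth hypersurface of degree $d \le 2n-1$, and let $D$ be a prime divisor of degree $k$ on $X$.
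Then $(X, \frac{1}{k} D)$ is log canonical in each of the following cases.
\begin{enumerate}
\item $k = 2$ and $n \ge 3$.
\item $k \ge 3$ and $n \ge 10^{20}$.
\end{enumerate}
\end{Thm}

\begin{Thm} \label{thm:neg}
Assume that $n \ge 2$ and $d \ge \max \{2n, 5\}$.
Then there is a smooth hypersurface $X \subset \mbP^{n+1}$ of degree $d$ such that
\[
\alpha_2 (X) \le \frac{4}{d+1} + \frac{2(n-2)}{d} < \alpha_1 (X).
\]
\end{Thm}

For $n \ge 3$, every divisor on $X$ is cut out by a hypersurface.
Hence any effective $\mbQ$-divisor $\mbQ$-linearly equivalent to $H$ is a convex combination of divisors $\frac{1}{k} D$, with $D$ prime of degree $k$.
Log canonicity is preserved by convex combinations, so Theorems \ref{thm:pos} and \ref{thm:neg} imply Theorem \ref{mainthm}.
Together with Theorem \ref{thm:ACS}, they also give two statements that need no largeness assumption.

\begin{Cor}
Conjecture \ref{conj} holds for every smooth surface of degree $d$ in $\mbP^3$ if and only if $d \le 4$.
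\end{Cor}

\begin{Cor}
Let $n \ge 3$.
The equality $\alpha_2 (X) = \alpha_1 (X)$ holds for every smooth hypersurface $X \subset \mbP^{n+1}$ of degree $d$ if and only if $d \le 2n-1$.
\end{Cor}

The article is arranged as follows.
Section~\ref{sec:prelim} states the results that we quote, and Section~\ref{sec:methods} contains local estimates.
Parts (1) and (2) of Theorem \ref{thm:pos} are proved in Sections~\ref{sec:two} and \ref{sec:high}.
The counterexamples are constructed in Section~\ref{sec:ex}.
Section~\ref{sec:discuss} records what remains open.

\subsection{Related work and the method}

The proof of Theorem \ref{thm:pos}(2) follows the strategy of Zhuang \cite{Zhu20}.
One cuts by hyperplanes until a multiplier ideal has finite colength.
This colength is bounded from above by Nadel vanishing, and from below by degeneration to a monomial ideal as in \cite{dFEM04}.
For related lattice point counts, see \cite{LZ21} and \cite{Kol19}.

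Two further ingredients are needed to reach $d = 2n-1$.
First, we show that a prime divisor of degree $k$ has log canonical threshold at least $2/k$ outside a set of dimension at most $7$, whatever $d$ is.
For this we apply the multiplicity bound of Pukhlikov \cite{Puk02} and Suzuki \cite{Suz17} on an intersection of polar divisors of $X$, rather than on $X$.
Second, for $d = 2n-1$ both bounds on the colength are $4^n$ up to polynomial factors.
We gain a superpolynomial factor in the lower bound, in one way for small $k$ and in another for large $k$.

A different conjecture of Tian, that $\alpha_k$ stabilizes for large $k$, was disproved by Jin \cite{Jin24}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Basic definitions and properties}

We use the terminology of \cite{Kol97} and \cite[Chapter 9]{Laz04}.
The log discrepancy of a prime divisor $E$ over a variety is written $A (E)$.
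For a pair $(V, \Delta)$, the multiplier ideal $\mcJ (V, \Delta)$ vanishes exactly on the non-klt locus $\Nklt (V, \Delta)$.

\subsubsection{Log canonical thresholds}

Let $D = (g = 0)$ be a divisor through a smooth point $\msp \in V$.
We use the following facts from \cite[\S\S 7--8]{Kol97}.
\begin{itemize}
\item $\lct_{\msp} (V; D) \ge 1/\mult_{\msp} D$.
\item $\lct_{\msp} (V; D)$ is at least the threshold of the tangent cone of $D$ at its vertex.
\item If $g$ has weighted order at least $1$ for positive weights $w_i$ of local coordinates, then $\lct_{\msp} (V; D) \le \sum w_i$.
\item The threshold at $\msp$ does not increase under restriction to a smooth subvariety through $\msp$ that is not contained in $D$.
\end{itemize}

\begin{Rem} \label{rem:swap}
Let $X, Q \subset \mbP^{n+1}$ be distinct irreducible hypersurfaces that are smooth at $\msp$, and set $D = X \cap Q$.
Then $\lct_{\msp} (X; D) = \lct_{\msp} (Q; D)$.
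Indeed, a general projection to $\mbP^n$ is \'etale at $\msp$ on both $X$ and $Q$.
It identifies both germs of pairs with the germ of $\mbP^n$ along the image of $D$.
\end{Rem}

\subsubsection{Multiplier ideals}

Suppose that $V$ is smooth at $\msp$ and that $E$ has center $\msp$.
Then every $f \in \mcJ (V, \Delta)_{\msp}$ satisfies
\begin{equation} \label{eq:J}
\ord_E (f) > \ord_E (\Delta) - A (E).
\end{equation}
If $V$ is smooth and $W$ is a smooth subvariety not contained in the support of $\Delta$, then $\mcJ (W, \Delta|_W) \subset \mcJ (V, \Delta) \cdot \mcO_W$.
Equality holds for general members of base point free linear systems \cite[\S 9.5.A]{Laz04}.
We use Nadel vanishing in the following form.

\begin{Thm}[{\cite[Theorem 9.4.17]{Laz04}}] \label{thm:Nadel}
Let $V$ be a normal projective variety and $\Delta$ an effective $\mbQ$-divisor with $K_V + \Delta$ $\mbQ$-Cartier.
If $L$ is a Cartier divisor and $L - K_V - \Delta$ is ample, then the map
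\[
H^0 (V, L) \to H^0 (V, L \otimes \mcO_V/\mcJ (V, \Delta))
\]
is surjective.
\end{Thm}

\subsection{Results on multiplicities and Milnor numbers}

We write $\mu$ for the Milnor number, $J (g)$ for the ideal generated by the partial derivatives of a germ $g$, and $\mfm$ for the maximal ideal.

\begin{Thm}[{\cite[Proposition 2.1]{Suz17}}] \label{thm:Suz}
Let $Y$ be a smooth complete intersection of $s$ hypersurfaces in a projective space.
Let $W$ be an effective cycle of codimension $e$ on $Y$, rationally equivalent to $m H^e$.
If $S \subset Y$ is a subvariety of dimension at least $es$, then $\mult_{\msq} W \le m$ for a general point $\msq \in S$.
\end{Thm}

\begin{Thm}[{Teissier \cite{Tei73}}] \label{thm:Tei}
Let $g \in \mbC \{z_1, \dots, z_n\}$ have an isolated singularity, and let $\Sigma$ be a general plane through the origin.
Then $\mu (g|_{\Sigma})$ is the mixed multiplicity $e (J (g)^{[2]}, \mfm^{[n-2]})$.
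In particular, it is at most the colength of any ideal generated by two elements of $J (g)$ and $n-2$ elements of $\mfm$.
\end{Thm}

\begin{Thm}[{Varchenko, see \cite[Theorem 6.40]{KSC04}}] \label{thm:Var}
Let $g$ be a germ in two variables with $\lct (g) < c \le 1$.
Then there are local coordinates and positive rational weights $w_1, w_2$ such that $g$ has weighted order $1$ and $w_1 + w_2 < c$.
\end{Thm}

\begin{Thm}[{\cite[Theorem 0.2]{dFEM03}}] \label{thm:dFEM}
Let $f$ be a form of degree $k$ on $\mbA^n$ and set $c = \lct (f)$.
Then $\Nklt (\mbA^n, c \cdot (f = 0))$ has codimension at most $ck$.
\end{Thm}

\section{Methods of estimating log canonical thresholds} \label{sec:methods}

\subsection{Plane curves and cones}

For $k \ge 3$ we set
\[
\gamma_k = 2 + \frac{1}{2k^2}.
\]

\begin{Lem} \label{lem:curve}
Let $k \ge 3$, and let $g$ be a germ of a plane curve with $\mu (g) \le (k-1)^2$.
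\begin{enumerate}
\item We have $\lct (g) \ge 2/k$.
\item If $\lct (g) < \gamma_k/k$, then $g$ has multiplicity $k$ and its tangent cone is reduced.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $g$ has weighted order $1$ for weights $w_1 \ge w_2$ with $w_1 + w_2 < 1$.
Its partial derivatives have weighted orders at least $1 - w_1$ and $1 - w_2$.
Their intersection number therefore satisfies
\begin{equation} \label{eq:mu}
\mu (g) \ge \left( \frac{1}{w_1} - 1 \right) \left( \frac{1}{w_2} - 1 \right) = 1 + \frac{1 - w_1 - w_2}{w_1 w_2}.
\end{equation}
If $w_1 + w_2 < 2/k$, then $w_1 w_2 < 1/k^2$, and the right-hand side exceeds $1 + k(k-2) = (k-1)^2$.
So (1) follows from Theorem \ref{thm:Var}.

For (2), put
\[
c = \frac{1}{k-1} + \frac{k-2}{k^2-k-1} < \frac{2}{k-1}.
\]
We have $kc - 2 = (k-2)/((k-1)(k^2-k-1)) \ge 1/(2k^2)$, so $\lct (g) < c$.
Choose weights as in Theorem \ref{thm:Var}, with $w_1 \ge w_2$.
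Suppose that $\mult (g) \le k-1$.
Then $w_1 \ge 1/(k-1) > c/2$ and $w_2 < c - w_1$.
By \eqref{eq:mu},
\[
\mu (g) > 1 + \frac{1-c}{w_1 (c - w_1)} \ge 1 + \frac{1-c}{\frac{1}{k-1} \left(c - \frac{1}{k-1}\right)} = (k-1)^2,
\]
a contradiction.
Thus $\mult (g) \ge k$.
Finally, $\mu (g) \ge (\mult (g) - 1)^2$, with equality only if the tangent cone is reduced.
This gives (2).
\end{proof}

\begin{Lem} \label{lem:cone}
Let $f$ be a reduced form of degree $k \ge 3$ on $\mbA^n$ with $\lct_0 (f) < \gamma_k/k$.
Then $f$ is a polynomial in two linear forms.
\end{Lem}

\begin{proof}
Set $c = \lct_0 (f)$, which equals $\lct (f)$ by homogeneity.
We have $ck < 3$ and $c < 1$.
Since $f$ is reduced, Theorem \ref{thm:dFEM} shows that the non-klt locus has a component $Z$ of codimension exactly $2$.

Let $\Sigma$ be a general affine plane through a point $\msq \in Z$.
Then $f|_{\Sigma}$ defines a reduced curve of degree at most $k$, so its Milnor number at $\msq$ is at most $(k-1)^2$ by B\'ezout's theorem.
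Its threshold at $\msq$ is at most $c$.
By Lemma \ref{lem:curve}, $\mult_{\msq} f = k$.
The points of multiplicity $k$ form the vertex of the cone $(f = 0)$.
Hence the vertex is a linear subspace of codimension at most $2$.
\end{proof}

\subsection{Surface sections}

The next lemma extends the inequality of Theorem \ref{thm:Tei} to non-isolated singularities.

\begin{Lem} \label{lem:section}
Let $g \in \mfm^2 \subset \mbC \{z_1, \dots, z_n\}$.
Suppose that an ideal $I = (h_1, h_2, \ell_1, \dots, \ell_{n-2})$, with $h_i \in J (g)$ and $\ell_j \in \mfm$, has finite colength $e$.
Then there is a plane $\Sigma$ through the origin such that $\mult (g|_{\Sigma}) = \mult (g)$ and $\mu (g|_{\Sigma}) \le e$.
\end{Lem}

\begin{proof}
Take $N \ge e + 2$, and add to $g$ a general linear combination of the $z_i^N$.
The resulting germ $g'$ has an isolated singularity.
Write $h_i = \theta_i (g)$ for vector fields $\theta_i$.
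Then $\theta_i (g') - h_i \in \mfm^{e+1} \subset \mfm I$, so replacing $h_i$ by $\theta_i (g')$ does not change $I$.

By Theorem \ref{thm:Tei}, $\mu (g'|_{\Sigma}) \le e$ for a general plane $\Sigma$.
In particular $\mfm^e \subset J (g'|_{\Sigma})$, and Nakayama's lemma gives $J (g|_{\Sigma}) = J (g'|_{\Sigma})$.
A general plane also preserves the multiplicity of $g$.
\end{proof}

\subsection{Colengths}

The following refines the colength estimates of \cite{dFEM04} and \cite{Zhu20} by taking the order of the ideal into account.

\begin{Lem} \label{lem:colength}
Let $\mfa \subset \mbC \{z_0, \dots, z_r\}$ be an $\mfm$-primary ideal containing an element of order $e$, where $r \ge 1$.
Suppose that $\lct (\mfa) - 1/e \le 1 - \beta$ for some $0 < \beta \le 1$.
Then the colength of $\mfa$ is at least
\[
\left( \frac{3}{2} \right)^{\beta r - 1} \frac{4^r}{r (2r+1)}.
\]
\end{Lem}

\begin{proof}
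After a linear change of coordinates, the given element involves the monomial $z_0^e$.
Define the initial monomial of a series as the lexicographically largest of its monomials of lowest degree.
The initial ideal $\mfa'$ of $\mfa$ then contains $z_0^e$.
It is a flat limit of $\mfa$, so it has the same colength and $\lct (\mfa') \le \lct (\mfa)$ (see the proof of \cite[Theorem 1.1]{dFEM04}).

By Howald's formula \cite{How01}, there are weights $w_i \ge 0$ with $\sum w_i = \lct (\mfa')$ such that every monomial in $\mfa'$ has weight at least $1$.
In particular $w_0 \ge 1/e$, and so $w_1 + \dots + w_r \le 1 - \beta$.

Set $t = r + \lfloor \beta r \rfloor$, and take a monomial in $z_1, \dots, z_r$ of degree at most $t$.
The average weight of its $r$ cyclic permutations is at most
\[
\frac{t (1 - \beta)}{r} \le 1 - \beta^2 < 1.
\]
So one of them lies outside $\mfa'$.
The colength is therefore at least $\frac{1}{r} \binom{r+t}{r}$.
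To conclude, note that $\binom{2r}{r} \ge 4^r/(2r+1)$ and that $\binom{r+i+1}{r} \ge \frac{3}{2} \binom{r+i}{r}$ for $i < 2r$.
\end{proof}

\section{Divisors of degree two} \label{sec:two}

In this section and the next, $X = (F = 0) \subset \mbP^{n+1}$ is a smooth hypersurface of degree $d$ with $n \ge 3$.
We write the prime divisor $D$ as $X \cap (G = 0)$, where $G$ is an irreducible form of degree $k$.
By Theorem \ref{thm:CP}, we may assume that
\[
n + 1 \le d \le 2n - 1.
\]
The singular points of $D$ are exactly the points of $X$ at which $dG$ is a multiple of $dF$.
Indeed, such a point lies on $D$ by Euler's identity.

\subsection{Proof of Theorem \ref{thm:pos}(1)}

Let $k = 2$, and suppose that $\lct_{\msp} (X; D) < 1/2$ for some point $\msp$.
The quadric $Q = (G = 0)$ has rank at least $3$.
It is normal, and $K_Q \sim -nH$.

If $\msp \in \Sing Q$, then the tangent cone of $Q$ at $\msp$ is irreducible, so it does not contain the tangent hyperplane of $X$.
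This gives $\mult_{\msp} D = 2$, which is impossible.
So $Q$ is smooth at $\msp$.
By Remark \ref{rem:swap}, we can fix a rational number $c$ with
\[
\lct_{\msp} (Q; D) < c < \tfrac{1}{2}.
\]

The point $\msp$ is an isolated singularity of $D$.
Otherwise there is a projective curve $B \subset \Sing D$ through $\msp$.
Since $dF$ vanishes nowhere, we have $dG = a \, dF$ along $B$ for a nonzero section $a$ of $\mcO_B (2-d)$.
No such section exists, because $d > 2$.

Let $T \sim_{\mbQ} \frac{1}{2} H$ be an effective $\mbQ$-divisor on $Q$, and set $\mcJ = \mcJ (Q, cD + T)$.
The divisor $-(K_Q + cD + T) \sim_{\mbQ} (n - cd - \frac{1}{2}) H$ is ample, since $d \le 2n-1$.
Theorem \ref{thm:Nadel} with $L = 0$ gives
\begin{equation} \label{eq:one}
h^0 (Q, \mcO_Q/\mcJ) \le 1.
\end{equation}
We choose $T$ so as to contradict this.

\subsubsection{Case: $Q$ has rank $3$}

Then $Q$ is a cone over a conic.
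Let $T$ be the linear space over a general point of the conic, so that $2T \sim H$ and $\msp \notin T$.
The locus $\Nklt (Q, cD + T)$ contains $T$ and has $\msp$ as an isolated point.
It is therefore disconnected, contrary to \eqref{eq:one}.

\subsubsection{Case: $Q$ has rank at least $4$}

Let $T_0$ be the section of $Q$ by its tangent hyperplane at $\msp$, and set $T = \frac{1}{2} T_0$.
Near $\msp$, the divisor $T_0$ is a quadric cone of rank at least $2$ in $\mbA^n$, so $(Q, T_0)$ is log canonical there.
The pair $(Q, D)$ is log canonical in a punctured neighborhood of $\msp$.
Since $c + \frac{1}{2} < 1$, the pair $(Q, cD + T)$ is klt in that punctured neighborhood.

Take a divisor $E$ over $Q$ with center $\msp$ and $A (E) < c \ord_E (D)$.
By \eqref{eq:J}, every $f \in \mcJ_{\msp}$ satisfies
\[
\ord_E (f) > \tfrac{1}{2} \ord_E (T_0) \ge \ord_E (\mfm_{\msp}).
\]
So $\mcJ_{\msp}$ is an $\mfm_{\msp}$-primary ideal different from $\mfm_{\msp}$.
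Its colength is at least $2$, contrary to \eqref{eq:one}. \qed

\section{Divisors of degree at least three} \label{sec:high}

We now assume $k \ge 3$.
For $a \in \mbC^{n+2}$, we denote by $\prt_a$ the derivative in the direction $a$.
The polars $\prt_a F$ form a base point free linear system, because $X$ is smooth.
We set
\[
\gamma = \begin{cases} \gamma_k, & \text{if $k < d$}, \\ 2, & \text{if $k \ge d$}. \end{cases}
\]

\subsection{The non-klt locus}

The main step is the following bound.

\begin{Prop} \label{prop:locus}
If $0 < c < \gamma/k$, then $\dim \Nklt (X, cD) \le 7$.
\end{Prop}

\begin{proof}
Suppose that $\Nklt (X, cD)$ has a component $Z$ of dimension at least $8$.
Since $c < 1$, we have $Z \subset \Sing D$.
For general $a, b \in \mbC^{n+2}$, set
\[
Y = X \cap (\prt_a F = \prt_b F = 0), \qquad W = Y \cap (\prt_a G = \prt_b G = 0).
\]
By Bertini's theorem, $Y$ is a smooth complete intersection of three hypersurfaces.
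Let $S$ be a component of $Z \cap Y$.
Then $\dim S \ge 6$, and $S \subset W$ because $dG$ is a multiple of $dF$ along $Z$.

\begin{Claim} \label{cl:mult}
We have $\mult_{\msq} W \le (k-1)^2$ for a general point $\msq \in S$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{cl:mult}]
At each point of $X \setminus \Sing D$, the covectors $dF$ and $dG$ are independent.
So the condition that this point lies on $W$ consists of four independent linear equations on $(a, b)$.
Hence $\dim (W \setminus \Sing D) \le n-4$.
We also have $\dim (Y \cap \Sing D) \le n-4$, since $D$ is reduced and $a, b$ are general.
Thus $W$ has codimension $2$ in $Y$, and its class is $(k-1)^2 H^2$.
Now apply Theorem \ref{thm:Suz} with $s = 3$ and $e = 2$.
\end{proof}

\begin{Claim} \label{cl:binary}
We have $k < d$.
Moreover, at a general point $\msq \in S$, the divisor $D$ has multiplicity $k$ and its tangent cone is defined by a polynomial in two linear forms.
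\end{Claim}

\begin{proof}[Proof of Claim \ref{cl:binary}]
The point $\msq$ is not on the line spanned by $a$ and $b$.
Choose a linear form that vanishes at $a$ and $b$ but not at $\msq$, and use it to dehomogenize $F$ and $G$ to $f$ and $g$.
In this affine chart, $\prt_a$ and $\prt_b$ are constant vector fields.
Let $\prt$ be a constant vector field with $\prt f (\msq) \ne 0$.
The vector fields
\[
\theta_a = \prt_a - \frac{\prt_a f}{\prt f} \, \prt, \qquad \theta_b = \prt_b - \frac{\prt_b f}{\prt f} \, \prt
\]
are tangent to $X$ near $\msq$.
The functions $\theta_a (g)$ and $\theta_b (g)$ belong to $J (g|_X)$, and they restrict on $Y$ to $\prt_a g$ and $\prt_b g$.

Since $W$ is a local complete intersection, $\mult_{\msq} W$ is the colength in $\mcO_{X, \msq}$ of the ideal
\[
(\theta_a (g), \ \theta_b (g), \ \prt_a f, \ \prt_b f, \ \ell_1, \dots, \ell_{n-4}),
\]
where the $\ell_i$ are general affine linear functions vanishing at $\msq$.
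By Claim \ref{cl:mult} and Lemma \ref{lem:section}, there is a smooth surface germ $\Sigma \subset X$ at $\msq$ with
\[
\mu (g|_{\Sigma}) \le (k-1)^2, \qquad \mult (g|_{\Sigma}) = \mult_{\msq} D.
\]

We have $\lct (g|_{\Sigma}) \le \lct_{\msq} (X; D) \le c < \gamma/k$.
Lemma \ref{lem:curve}(1) gives $\gamma > 2$, that is, $k < d$.
Lemma \ref{lem:curve}(2) shows that $\mult_{\msq} D = k$ and that the tangent cone of $D$ is reduced.
The threshold of this cone is at most $c$, so Lemma \ref{lem:cone} applies to it.
\end{proof}

Let $\Gamma = (G = 0) \subset \mbP^{n+1}$.

\begin{Claim} \label{cl:vertex}
The hypersurface $\Gamma$ has multiplicity $k$ along $S$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{cl:vertex}]
Let $j \ge 1$ be this multiplicity, and suppose that $j < k$.
Choose an irreducible projective curve $B \subset S$ with a dense open subset $B^{\circ}$ along which $\Gamma$ has multiplicity $j$ and $D$ has multiplicity $k$.

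For $\msq \in B^{\circ}$, the tangent cone of $\Gamma$ is defined by the nonzero form $v \mapsto \prt_v^j G (\msq)$.
It contains the tangent hyperplane of $X$, because $\mult_{\msq} D > j$.
In other words, $\prt_v F (\msq) = 0$ implies $\prt_v^j G (\msq) = 0$.

For general $v$, the polar $\prt_v F$ vanishes at $(d-1) \deg B$ distinct points of $B^{\circ}$.
The form $\prt_v^j G$ has degree $k - j$ and does not vanish identically on $B$.
Hence $d - 1 \le k - j$, which contradicts $k < d$.
\end{proof}

By Claim \ref{cl:vertex}, $\Gamma$ is a cone with vertex at a general point $\msq \in S$.
So the tangent cone of $D$ at $\msq$ is the section of $\Gamma$ by the tangent hyperplane $T_{\msq} X$.
By Claim \ref{cl:binary}, this section contains a linear space of dimension $n-1$.
The Gauss map of $X$ is finite.
We obtain a family of dimension at least $6$ of hyperplanes, each containing an $(n-1)$-plane of $\Gamma$.

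An $(n-1)$-plane lies in only a pencil of hyperplanes, so $\Gamma$ contains a two-dimensional family of $(n-1)$-planes.
Infinitely many of them then pass through a general point of $\Gamma$, and they all lie in the tangent hyperplane at that point.
This forces $\Gamma$ to be a hyperplane, contrary to $k \ge 3$.
\end{proof}

\subsection{Multiplicities at points}

\begin{Lem} \label{lem:mult}
For every point $\msp \in D$, we have
\[
\mult_{\msp} D \le \begin{cases} 6 n \sqrt{k}, & \text{if $k < d$}, \\ 4 k \sqrt{n}, & \text{if $k \ge d$}. \end{cases}
\]
\end{Lem}

\begin{proof}
Set $m = \mult_{\msp} D$.
For general $a, b$, the form $\prt_a F \, \prt_b G - \prt_b F \, \prt_a G$ does not vanish identically on $D$.
It defines a divisor $P$ of degree $k + d - 2$ on $X$.
This form is the derivative of $G$ along a vector field tangent to the affine cone over $X$, so $\mult_{\msp} P \ge m - 1$.
Therefore
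\[
m (m-1) \le \mult_{\msp} (D \cdot P) \le (D \cdot P \cdot H^{n-2}) = d k (k + d - 2).
\]
It follows that $m \le 2 \sqrt{d k (k+d)}$, and both bounds follow from $d < 2n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}(2)}

Let $n \ge 10^{20}$, and suppose that $\lct_{\msp} (X; D) < 1/k$ for some point $\msp$.
Set
\[
m = \mult_{\msp} D, \qquad \beta = \frac{1}{20} \, n^{-4/5}, \qquad r = n - 8.
\]

\begin{Claim} \label{cl:gain}
We have $\dfrac{1}{\gamma - 1} - \dfrac{k}{3m} < 1 - \beta$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{cl:gain}]
We use Lemma \ref{lem:mult}.
If $k \ge d$, then the left-hand side is at most $1 - 1/(12 \sqrt{n})$, which is less than $1 - \beta$.
If $k < d$, then it is at most
\[
1 - \frac{1}{3k^2} - \frac{\sqrt{k}}{18 n}.
\]
The first fraction exceeds $\beta$ when $k \le n^{2/5}$, and the second exceeds $\beta$ when $k \ge n^{2/5}$.
\end{proof}

Fix a rational number $\gamma'$ with $1 < \gamma' < \gamma$, so close to $\gamma$ that Claim \ref{cl:gain} holds with $\gamma'$ in place of $\gamma$.
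Set $c = \gamma'/k$.
Let $V$ be the section of $X$ by seven general hyperplanes through $\msp$, and set $D_V = D|_V$.
Then $V \subset \mbP^{r+2}$ is a smooth hypersurface of degree $d$ and dimension $r + 1$, and
\[
\mult_{\msp} D_V = m, \qquad \lct_{\msp} (V; D_V) < 1/k.
\]
By Proposition \ref{prop:locus}, the ideal $\mcJ = \mcJ (V, c D_V)$ vanishes at only finitely many points, and $\msp$ is one of them.
Let $l$ be the colength of $\mcJ_{\msp}$.

We first bound $l$ from above.
We have $K_V + c D_V \sim_{\mbQ} (d - r - 3 + \gamma') H$ and $\gamma' < 3$.
Theorem \ref{thm:Nadel} with $L = (d - r) H$ gives
\begin{equation} \label{eq:upper}
l \le h^0 (\mbP^{r+2}, \mcO (d - r)) = \binom{d+2}{r+2} \le 2^{2n+1} = 2^{17} \cdot 4^r.
\end{equation}

For the lower bound, take a divisor $E$ over $V$ with center $\msp$ and $\ord_E (D_V) > k A (E)$.
By \eqref{eq:J}, we have $\ord_E (\mcJ) > (\gamma' - 1) A (E)$.
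Hence
\[
\lct (\mcJ_{\msp}) < \frac{1}{\gamma' - 1}.
\]
On a general smooth curve through $\msp$, the multiplier ideal of the restriction of $c D_V$ has order $\lfloor c m \rfloor$ at $\msp$.
By the restriction theorem, $\mcJ_{\msp}$ contains an element of order $e \le cm < 3m/k$.
Our choice of $\gamma'$ now gives $\lct (\mcJ_{\msp}) - 1/e < 1 - \beta$.

Combining Lemma \ref{lem:colength} with \eqref{eq:upper}, we obtain
\[
\left( \frac{3}{2} \right)^{\beta r - 1} \le 2^{17} \, r (2r+1).
\]
Since $\beta r \ge n^{1/5}/21$, this implies
\[
\left( \frac{n^{1/5}}{21} - 1 \right) \log_{10} \frac{3}{2} \le 6 + 2 \log_{10} n.
\]
For $n = 10^{20}$, the left-hand side exceeds $80$ and the right-hand side is $46$.
Their difference increases with $n$ from there on.
This contradiction proves the theorem. \qed

\section{Counterexamples} \label{sec:ex}

Here we prove Theorem \ref{thm:neg}.
We assume $n \ge 2$ and $d \ge \max \{2n, 5\}$ throughout.
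The examples osculate a smooth quadric to high order at one point, and are otherwise general.

\subsection{The construction}

Let $x_0, \dots, x_n, y$ be homogeneous coordinates on $\mbP^{n+1}$, and set
\[
q = x_1 x_2 + x_3^2 + \dots + x_n^2, \qquad G = x_0 y - q, \qquad Q = (G = 0).
\]
Let $\msp = (1\!:\!0\!:\!\cdots\!:\!0)$.
We denote by $\mcL$ the vector space of forms of degree $d$ that can be written as
\[
F = G \cdot P (x_0, \dots, x_n, y) + y \cdot B (x_1, \dots, x_n, y) + f (x_3, \dots, x_n),
\]
where $f = 0$ if $n = 2$.
Let $F \in \mcL$ be general, and set $X = (F = 0)$ and $D = X \cap Q$.

\begin{Lem} \label{lem:ex}
The hypersurface $X$ is smooth, and $D$ is smooth outside $\msp$.
Moreover,
\[
\alpha_2 (X) \le \frac{4}{d+1} + \frac{2(n-2)}{d}.
\]
\end{Lem}

\begin{proof}
The base locus of $\mcL$ is $L_1 \cup L_2$, where $L_i$ is the line on which all coordinates except $x_0$ and $x_i$ vanish.
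Along $L_i \setminus \{\msp\}$, we have $dF = P \, dG + B \, dy$.
There $dG$ and $dy$ are independent, and $B \ne 0$.
At $\msp$ we have $dF = P (\msp) \, dy \ne 0$.
The first assertion follows from Bertini's theorem.

On $Q \cap (x_0 = 1)$, the functions $x_1, \dots, x_n$ are coordinates and $y = q$.
The divisor $D$ is defined by $q \, B (x_1, \dots, x_n, q) + f$.
Give $x_1, x_2$ the weight $1/(d+1)$, and $x_3, \dots, x_n$ the weight $1/d$.
Then $q$ has weighted order $2/(d+1)$, so the equation of $D$ has weighted order at least $1$.
By Remark \ref{rem:swap},
\[
\lct_{\msp} (X; D) = \lct_{\msp} (Q; D) \le \frac{2}{d+1} + \frac{n-2}{d}.
\]
Since $D \in |2H|$, the lemma follows.
\end{proof}

The bound in Lemma \ref{lem:ex} is less than $1$ when $n \ge 3$, and at most $2/3$ when $n = 2$.
So Theorem \ref{thm:neg} is a consequence of the following.

\begin{Prop} \label{prop:alpha1}
We have $\alpha_1 (X) = 1$ if $n \ge 3$, and $\alpha_1 (X) \ge 3/4$ if $n = 2$.
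\end{Prop}

\subsection{Jets}

We say that $\mcL$ \emph{separates $j$-jets} at $\msq$ if it surjects onto $\mcO_{\mbP^{n+1}, \msq}/\mfm_{\msq}^{j+1}$.

\begin{Lem} \label{lem:jets}
The space $\mcL$ separates $(d-2)$-jets outside $Q$, and $(d-1)$-jets outside $(y = 0)$.
\end{Lem}

\begin{proof}
The forms $G \cdot P$ give the first assertion.
For the second, we use only the subspace $f = 0$, in the chart $y = 1$.
Write $x = (x_1, \dots, x_n)$.
The affine transformations
\[
(x_0, x) \mapsto (x_0 + q (x + a) - q (x), \ x + a)
\]
preserve $G$ and this subspace.
So we may assume that $x = 0$ at $\msq$.

The subspace contains the monomials $x^u$ with $|u| \le d - 1$.
It also contains $x^u x_0^{i-1} G$ for $i \ge 1$ and $|u| + i \le d - 1$.
The latter is congruent to $x^u x_0^i$ modulo $(x_1, \dots, x_n)^{|u|+1}$.
By descending induction on $|u|$, these elements span $\mcO/\mfm_{\msq}^d$.
\end{proof}

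\subsection{Proof of Proposition \ref{prop:alpha1}}

A hyperplane section is singular at $\msq$ only if it is $X \cap T_{\msq} X$, so it suffices to study this germ.
Its quadratic part is the restriction to $T_{\msq} X$ of the quadratic part of $F$.
At $\msp$ it is $-P (\msp) q$, so the section has an ordinary double point there.

In each case below we specify which germs are \emph{bad}.
Let $U \subset \mbP^{n+1}$ be a locally closed subset.
Suppose that, for every $\msq \in U$, the members of $\mcL$ that are smooth at $\msq$ and have a bad tangent section there have codimension greater than $\dim U$.
Then a general member has no bad point in $U$.
Where $\mcL$ separates the relevant jets, this codimension is one more than the codimension of the bad germs among singular germs in $n$ variables.
The extra condition is $F (\msq) = 0$.

\subsubsection{Case: $n \ge 3$}

Call a singular germ bad if its quadratic part has rank at most $1$, except that for $n = 3$ a Du Val singularity of type $D_4$ is not bad.
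A germ that is not bad has log canonical threshold $1$.
Badness depends only on the $3$-jet.
It has codimension $n(n-1)/2$ for $n \ge 4$ and codimension $4$ for $n = 3$.
In both cases the codimension exceeds $n$.
By Lemma \ref{lem:jets}, there are no bad points outside $Q \cap (y = 0)$.

Let $\msq \in Q \cap (y = 0)$ with $\msq \ne \msp$.
By Lemma \ref{lem:ex}, we need only consider members $F$ through $\msq$ for which $dF$ and $dG$ are independent at $\msq$.
Set $\Lambda = \ker dF$, a vector space of dimension $n$.
Adding $G \cdot P'$ to $F$, where $P' (\msq) = 0$, does not change the $1$-jet.
It changes the quadratic part on $\Lambda$ by $dG \cdot \lambda$, where $\lambda \in \Lambda^*$ is arbitrary.

We obtain an $n$-dimensional affine space of quadratic forms.
A form of rank at most $1$ in it is a square $\ell^2$, and the restriction of $\ell$ to $\Lambda \cap \ker dG$ is determined up to sign.
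So such forms make up a family of dimension at most $1$.

Badness at $\msq$ thus has codimension at least $n - 1 \ge 2$ when $\msq \in L_1 \cup L_2$.
At the other points, $F (\msq) = 0$ is a further condition, and the codimension is at least $n$.
Since $\dim Q \cap (y = 0) = n - 1$, there are no bad points.
Hence $\alpha_1 (X) = 1$.

\subsubsection{Case: $n = 2$}

Call a singular germ bad if it is not of type $A_1$, $A_2$ or $A_3$.
These three types have thresholds $1$, $5/6$ and $3/4$.

Badness depends only on the $4$-jet and has codimension $3$.
Since $d - 1 \ge 4$, there are no bad points outside $(y = 0)$.
Being of neither type $A_1$ nor type $A_2$ depends only on the $3$-jet and has codimension $2$.
Since $d - 2 \ge 3$, there are no bad points on the surface $(y = 0) \setminus Q$.

It remains to treat $Q \cap (y = 0) = L_1 \cup L_2$, and by symmetry it is enough to treat $L_1 \setminus \{\msp\}$.
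Set $x_1 = 1$ and $t = x_0$.
Let $P_0 (t)$ and $b \in \mbC$ be the restrictions of $P$ and $B$ to $L_1$.
Then
\[
F \equiv (t P_0 (t) + b) \, y - P_0 (t) \, x_2 \pmod{(y, x_2)^2}.
\]
The tangent section at $t = t_0$ has the form $L_1 + R$.
The local intersection number of $L_1$ and $R$ at $t_0$ is the ramification index at $t_0$ of
\[
\varphi (t) = t + \frac{b}{P_0 (t)}.
\]

For general $F$, the roots of $P_0$ are simple, and $1/b$ is not a critical value of $P_0'/P_0^2$.
So all these indices are at most $2$.
Where the index is $1$, the section has type $A_1$.
At the finitely many points of index $2$ we have $P_0 \ne 0$, and the section has type $A_3$ provided that $R$ is smooth.

Adding $\varepsilon x_1^{d-2} y^2$ to $F$ leaves $\varphi$ unchanged.
At each point of index $2$, it adds $\varepsilon y$ to the local equation of $R$.
For all but finitely many $\varepsilon$, the curves $R$ are then smooth at these points.
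Hence a general member of $\mcL$ has no bad point on $L_1$, and $\alpha_1 (X) \ge 3/4$. \qed

\section{Discussion on related problems} \label{sec:discuss}

\subsection{Small dimensions}

The assumption $n \ge 10^{20}$ is needed only for the numerical comparison that ends the proof of Theorem \ref{thm:pos}(2).
We do not prove the conjecture in the range $3 \le n < 10^{20}$, $n + 1 \le d \le 2n - 1$.
By Theorem \ref{thm:pos}(1), a counterexample there would have to come from a prime divisor of degree at least $3$.

\begin{Question}
Does Theorem \ref{mainthm} hold for every $n \ge 3$?
In particular, does Conjecture \ref{conj} hold for every smooth quintic threefold?
\end{Question}

\end{document}
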